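\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tnab}{\widetilde{\nabla}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
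\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Lorentzian manifolds with indecomposable isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C30; Secondary 53C50, 53B30, 53C29}
\keywords{Lorentzian homogeneous spaces, indecomposable isotropy, plane waves, Schr\"odinger spaces, null rotations, Ambrose--Singer connections}

\begin{abstract}
We prove the conjecture of Greenwood and Leistner that a reductive Lorentzian homogeneous space of dimension at least four with indecomposable, non-irreducible isotropy is a plane wave. Without reductivity, and in every dimension at least three, we show that a locally homogeneous Lorentzian manifold with indecomposable isotropy has constant curvature, is locally a plane wave, or is locally homothetic to one of two Schr\"odinger spaces. Homogeneity can be dropped as well: in dimension at least four we classify the Lorentzian manifolds whose curvature tensor and its first covariant derivative have an indecomposable common stabiliser at each point.
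\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Lorentzian manifold of dimension $m\ge 3$, with Levi-Civita connection $\nabla$ and curvature tensor $R$. If a Lie group $G$ acts transitively by isometries, then $M=G/H$ is a {\em homogeneous space}, and the stabiliser $H$ of a point $o$ acts on $T_oM$ through the {\em isotropy representation}. The space $G/H$ is {\em reductive} if the Lie algebra $\h$ of $H$ has an $\mathrm{Ad}_H$-invariant complement in the Lie algebra $\g$ of $G$. More generally, $(M,g)$ is {\em locally homogeneous} if its local isometries act transitively. The {\em local isotropy group} at $o$ consists of the differentials of the local isometries fixing $o$.

A large isotropy group leaves little freedom for the metric. Zeghib \cite{Z} showed that irreducible isotropy forces constant sectional curvature. The next case to consider is that of an {\em indecomposable} group, that is, one whose only non-degenerate invariant subspaces are $\{0\}$ and the whole space. The standard examples with indecomposable, non-irreducible isotropy are the homogeneous plane waves, classified in \cite{BO}. Here $(M,g)$ is a {\em plane wave} if it carries a parallel null vector field $\xi\neq0$ such that
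\begin{equation}\label{pw}
R(X,Y)=0\quad\text{and}\quad \nabla_XR=0\qquad\text{for all }X,Y\in\xi^\perp .
\end{equation}
Extending results for special torsion types in \cite{MA,Me,EG}, Greenwood and Leistner obtained the following theorem on {\em Ambrose--Singer connections}, which are metric connections with parallel torsion and curvature.

\begin{theorem}[Greenwood \& Leistner {\cite[Theorem 1.3]{GL}}]\label{GLtheo}
If a Lorentzian manifold of dimension $m\ge4$ carries an Ambrose--Singer connection whose holonomy is indecomposable and not irreducible, then its universal cover is a locally homogeneous plane wave.
\end{theorem}

The canonical connection of a reductive space $G/H$ is an Ambrose--Singer connection, but its holonomy may be much smaller than $H$. Greenwood and Leistner conjectured that it suffices to make the assumption on $H$, see \cite[Conjecture~1.2]{GL}. Our first result confirms this.

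\begin{theorem}\label{conjtheo}
Let $M=G/H$ be a reductive Lorentzian homogeneous space of dimension $m\ge4$. If the isotropy representation of $H$ is indecomposable and not irreducible, then $(M,g)$ is a plane wave.
\end{theorem}

The groups need not be connected, and the parallel null vector field exists on $M$ itself. Reductivity is essential, as is shown by the {\em Schr\"odinger spaces} $\Sigma^m_\pm$. These are homogeneous spaces whose metrics are locally
\begin{equation}\label{schloc}
\frac{2\,\dd t\,\dd v+\dd r^2+(\dd y^1)^2+\dots+(\dd y^{m-3})^2}{r^2}\pm\frac{\dd t^2}{r^4}.
\end{equation}
They go back to Defrise \cite{De} for $m=4$ and are familiar from non-relativistic holography \cite{Son,BM,DL}. We prove that they are the only further examples.

\begin{theorem}\label{homtheo}
A locally homogeneous Lorentzian manifold of dimension $m\ge3$ has indecomposable local isotropy group if and only if it has constant sectional curvature, is locally a plane wave, or is locally homothetic to $\Sigma^m_+$ or $\Sigma^m_-$.
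\end{theorem}

This is a consequence of a result in which no isometries are assumed to exist. For $x\in M$ let
\[
K^k_x:=\{A\in\Or(T_xM)\mid A\text{ fixes }R|_x,\ \nabla R|_x,\ \dots,\ \nabla^kR|_x\}.
\]
This group contains the local isotropy group at $x$. We make no assumption on how it varies with $x$.

\begin{theorem}\label{2theo}
Let $(M,g)$ be a Lorentzian manifold of dimension $m\ge3$. Then $K^2_x$ is indecomposable for all $x\in M$ if and only if one of the following holds:
\begin{enumerate}
\item $(M,g)$ has constant sectional curvature;
\item every point at which $R\neq0$ has a neighbourhood that is a plane wave;
\item $(M,g)$ is locally homothetic to $\Sigma^m_+$ or $\Sigma^m_-$.
\end{enumerate}
\end{theorem}

For $m\ge 4$ one derivative already suffices for a classification. The Schr\"odinger spaces then belong to a larger family of explicit metrics, which we call {\em Schr\"odinger waves}. They are built from null curves in the light cone of $\R^{2,m-1}$, see Section~\ref{wavesec}. Let $\Omega\subseteq M$ be the open set of points $x$ at which $R|_x$ is not of constant sectional curvature.

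\begin{theorem}\label{1theo}
Let $(M,g)$ be a Lorentzian manifold of dimension $m\ge4$. Then $K^1_x$ is indecomposable for all $x\in M$ if and only if the scalar curvature is constant and one of the following holds:
\begin{enumerate}
\item $\Omega$ is empty;
\item $\scal=0$ and $\Omega$ is locally a plane wave;
\item $\scal<0$ and each point of $\Omega$ has a neighbourhood that is homothetic to a Schr\"odinger wave.
\end{enumerate}
\end{theorem}

The assumptions are sharp. In Theorems~\ref{2theo} and~\ref{1theo} the number of derivatives cannot be lowered (Remark~\ref{sharp}), and Theorems~\ref{conjtheo} and~\ref{1theo} fail for $m=3$ (Section~\ref{dim3sec}). From Theorem~\ref{1theo} we also get a version of Theorem~\ref{GLtheo} for connections whose torsion need not be parallel (Corollary~\ref{conncor}).

Apart from \cite{GL}, the closest earlier results that we know of are the following.
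\begin{enumerate}
\item In dimension $3$, homogeneous spaces with non-compact isotropy were studied by Allout, Belkacem and Zeghib \cite{ABZ}, and Ambrose--Singer connections with indecomposable holonomy in \cite[Section~4.5]{GL}.
\item In dimension $4$, MacCallum \cite{Mac} analysed null rotation invariance of the curvature and its derivatives in the Newman--Penrose formalism. For a two-dimensional group of null rotations he arrives at plane waves and at Defrise's metric, so the local content of Theorem~\ref{2theo} for $m=4$ is essentially known. See also \cite[Chapter~12]{SKMHH} for the homogeneous case and \cite{FR} for non-reductive spaces of dimension $4$.
\item In arbitrary dimension, Alekseevsky and Galaev \cite{AG} and Leistner, Mehidi and Zeghib \cite{LMZ} obtain plane waves from essential conformal homogeneity. Their starting point is a non-isometric element of the conformal isotropy, which is not available here.
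\end{enumerate}

The proofs rest on the algebraic results in Section~\ref{algsec}. As is done for the conformal isotropy in \cite{LMZ}, we pass to an algebraic group. An indecomposable algebraic group contains all null rotations about some null line, and their invariants are easily found. Together with a special case of \cite[Theorem~3.4]{GL}, this gives Theorem~\ref{conjtheo}. In the other theorems the null line need not be parallel. In Section~\ref{geosec} we use the curvature to normalise a vector field $\xi$ along it, as in the Cartan--Karlhede method. If the line is not parallel, the second Bianchi identity determines $R$, and a Kerr--Schild deformation $g+c\,g(\xi,\cdot)^2$ with constant $c$ has constant curvature. It then remains to find the possible fields $\xi$ on anti-de~Sitter space.

\section{Preliminaries}

\subsection{Connections and curvature}
Manifolds are smooth, $M$ is connected, and $m=n+2$ with $n\ge1$. For vectors $a,b$ in a semi-Euclidean vector space $V$ we define $a\wedge b\in\so(V)$ by
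\[
(a\wedge b)z=\la a,z\ra b-\la b,z\ra a .
\]
Then $[A,a\wedge b]=Aa\wedge b+a\wedge Ab$ for $A\in\so(V)$. For $1$-forms, $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. The metric dual of a vector $a$ is $a^\flat$, and a dot denotes the action of $\so(V)$ on tensors.

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Constant sectional curvature $\kappa$ then means $R=\kappa R_1$, where
\[
R_1(X,Y):=-X\wedge Y.
\]
If $C$ is a $1$-form with values in $\mathrm{End}(TM)$, the connection $\nabla+C$ has curvature
\begin{equation}\label{curvchange}
R(X,Y)+(\nabla_XC)(Y)-(\nabla_YC)(X)+[C(X),C(Y)].
\end{equation}

For a null line $L=\R\xi$ in a Minkowski space, the group of {\em null rotations} about $L$ is $N_L:=\exp(\n_L)$, where $\n_L$ is the abelian Lie algebra
\[
\n_L:=\{\xi\wedge y\mid y\in\xi^\perp\}.
\]
A vector outside $\xi^\perp$ generates the whole space as an $\n_L$-module. A non-degenerate subspace or its orthogonal complement contains such a vector. Hence $N_L$, and every group containing it, is indecomposable.

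\subsection{Reductive homogeneous spaces}
Let $M=G/H$ be reductive, with $\mathrm{Ad}_H$-invariant decomposition $\g=\h\oplus\m$. For $X\in T_oM$ let $X^*$ be the Killing vector field that comes from $\m$ and has the value $X$ at $o$. Define
\begin{equation}\label{Sdef}
S:T_oM\to\so(T_oM),\qquad S(X)Y:=\nabla_YX^* .
\end{equation}
This is the value at $o$ of the homogeneous structure of $G/H$. We need only the following standard facts.

\begin{lemma}\label{redlem}
The tensor $S$ is $H$-invariant. If $L\subset T_oM$ is a line that is invariant under $H$ and under all $S(X)$, then the $G$-invariant line bundle $\cL$ defined by $L$ is parallel.
\end{lemma}

\begin{proof}
The invariance of $\m$ gives $h_*X^*=(\dd h_oX)^*$ for $h\in H$, and the first claim follows. If $\xi$ is a local section of $\cL$, then so is $[X^*,\xi]$, because the flow of $X^*$ preserves $\cL$. Thus $\nabla_X\xi=[X^*,\xi]_o+S(X)\xi_o\in L$. By homogeneity, $\cL$ is parallel everywhere.
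\end{proof}

\subsection{The model spaces}\label{modelsec}

\subsubsection{Plane waves}
A plane wave has local coordinates in which $\xi=\partial_v$ and
\[
g=2\,\dd t\,\dd v+A_{ij}(t)x^ix^j\,\dd t^2+\delta_{ij}\,\dd x^i\dd x^j,
\]
with $A$ symmetric, see for example \cite{BO,GlL}. Every solution of $\ddot f=Af$ and every constant $c$ give a Killing vector field $f^i\partial_i+(c-\delta_{ij}\dot f^ix^j)\partial_v$. At a given point we may arrange that it vanishes while $\dot f$ is arbitrary, and its linearisation there is $\xi\wedge \dot f^i\partial_i$. So the local isotropy group contains $N_{\R\xi}$ at every point.

\subsubsection{Schr\"odinger spaces}
We use the global description of Duval and Lazzarini \cite{DL}. Let $\R^{2,m-1}$ have two negative directions, and let
\[
\AdS^m:=\{x\in\R^{2,m-1}\mid\la x,x\ra=-1\}
\]
be anti-de~Sitter space, with its metric $\bar g$ of curvature $-1$. Let $F=p_0\wedge q_0$, where $p_0,q_0$ span a totally null plane $\Pi$. Since $\Pi^\perp$ is positive semidefinite, the null Killing vector field $\xi_x:=Fx$ has no zeros on $\AdS^m$. With $\eta:=\bar g(\xi,\cdot)$ we set
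\[
\Sigma^m_\pm:=(\AdS^m,\ \bar g\pm\eta\otimes\eta).
\]
Every non-zero local null Killing vector field of $\bar g$ arises in this way, because its generator $F\in\so(2,m-1)$ satisfies $F^2=0$. Applied to $\partial_v$ in Poincar\'e coordinates, this gives the local form \eqref{schloc}.

\begin{lemma}\label{schlem}
The centraliser $G_F$ of $F$ in $\Or(2,m-1)$ acts transitively and isometrically on $\Sigma^m_\pm$. Its isotropy at $x$ fixes $\xi_x$ and contains $N_{\R\xi_x}$.
\end{lemma}

\begin{proof}
Clearly $G_F$ preserves $\bar g$ and $\xi$. Given $x$, put $p=Fx$ and choose $q\in\Pi$ with $\la q,x\ra=-1$. Then $F=p\wedge q$, and $p,q,x$ are linearly independent with a Gram matrix that does not depend on $x$. Witt's theorem gives transitivity, and it also shows that the choice of $F$ is irrelevant. If $y$ is orthogonal to $x$ and $p$, then $p\wedge y$ annihilates $x$ and $p$ and maps $q$ into $\R p$. Hence it lies in the isotropy algebra.
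\end{proof}

\subsubsection{Schr\"odinger waves}\label{wavesec}
Let $p$ be a smooth curve in $\R^{2,m-1}\setminus\{0\}$ with
\begin{equation}\label{nullcurve}
\la p,p\ra=\la p',p'\ra=0 .
\end{equation}
Let $u$ be a smooth function on an open set $\cU\subseteq\AdS^m$ such that
\begin{equation}\label{udef}
\la p(u(x)),x\ra=0,\qquad w(x):=-\la p'(u(x)),x\ra>0 .
\end{equation}
By the implicit function theorem, such a function exists near any point at which these conditions hold for some parameter value. On $\cU$ we have the null vector field
\begin{equation}\label{xidef}
\xi:=w\,p(u),\qquad\text{that is,}\qquad \xi_x=(p\wedge p')(u(x))\,x .
\end{equation}
Differentiating \eqref{udef} gives $\eta:=\bar g(\xi,\cdot)=w^2\dd u$. A {\em Schr\"odinger wave} is the set $\cU$ with one of the two metrics
\begin{equation}\label{wave}
\bar g\pm\eta\otimes\eta\ =\ \bar g\pm\la p'(u),x\ra^4\,\dd u^2 .
\end{equation}
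If $p\wedge p'$ is constant, this is an open subset of $\Sigma^m_\pm$. If only the plane spanned by $p$ and $p'$ is constant, we get \eqref{schloc} with the last term multiplied by a positive function of $t$. For $m=4$ these are Podolsk\'y's generalised Defrise metrics \cite{Po}. Waves along more general families of null hypersurfaces in four-dimensional spaces of constant curvature go back to \cite{ORR}.

\section{Algebraic results}\label{algsec}

\subsection{Algebraic conventions}
Let $V$ be Minkowski space of dimension $n+2$. Fix null vectors $\xi,\zeta$ with $\la\xi,\zeta\ra=1$ and set
\[
L:=\R\xi,\qquad \eta:=\xi^\flat,\qquad V_0:=\{\xi,\zeta\}^\perp,\qquad\n:=\n_L .
\]
We identify $V_0$ with $\xi^\perp/L$. If $(e_i)$ is an orthonormal basis of $V_0$, then $(\xi,e_i,\zeta)$ is a {\em Witt basis}. For $y,z\in V_0$ we have
\begin{equation}\label{naction}
(\xi\wedge y)\zeta=y,\qquad(\xi\wedge y)z=-\la y,z\ra\xi,\qquad(\xi\wedge y)\xi=0 .
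\end{equation}
The element $E:=\zeta\wedge\xi$ has the eigenvalues $1,0,-1$ on $L$, $V_0$, $\R\zeta$. It defines the grading
\[
\so(V)=\n\oplus\g_0\oplus\overline\n,\qquad\g_0=\R E\oplus\so(V_0),\qquad\overline\n=\zeta\wedge V_0,
\]
with eigenvalues $1,0,-1$. The stabiliser of $L$ is $\p:=\n\oplus\g_0$.

A tensor is called {\em $\n$-invariant} if $\n$ annihilates it. By \eqref{naction}, $\n V=\xi^\perp$, so the $\n$-invariant $1$-forms are the multiples of $\eta$. A linear map $T$ from $V$ to a tensor space is $\n$-invariant if and only if
\begin{equation}\label{invmap}
T(AX)=A\cdot T(X)\qquad\text{for all }A\in\n,\ X\in V.
\end{equation}

\subsection{Indecomposable algebraic groups}
Bérard-Bergery and Ikemakhen \cite{BI} divided the indecomposable subalgebras of $\p$ into four types, one of which does not contain $\n$. This type cannot occur for stabilisers of tensors. To prove this for possibly disconnected groups we use two known results.
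\begin{enumerate}
\item[(A)] A real linear algebraic group is the semidirect product of a completely reducible subgroup and a connected unipotent normal subgroup (Mostow \cite{Mo}).
\item[(B)] A connected Lie subgroup of $\Or(V)$ that acts irreducibly is equal to $\SO_0(V)$ (Di~Scala and Olmos \cite{DO}; see also \cite{BH}).
\end{enumerate}

\begin{proposition}\label{groupprop}
Let $K\subseteq\Or(V)$ be an indecomposable real algebraic subgroup. If $K$ is irreducible, it contains $\SO_0(V)$. Otherwise it preserves a null line, and $N_L\subseteq K$ for any such line $L$. In either case $K$ contains $N_L$ for some null line $L$.
\end{proposition}

\begin{proof}
Suppose that $K$ is not irreducible. A proper non-zero invariant subspace is degenerate, and its radical is an invariant null line. Let $L=\R\xi$ be any invariant null line and write $K=K_r\ltimes K_u$ as in (A). There is a $K_r$-invariant line $L'$ complementary to $L^\perp$, and we choose $\zeta$ in the Lorentzian plane $L\oplus L'$. The unipotent group $K_u$ acts trivially on $L$ and on the Euclidean space $L^\perp/L$, so it lies in $N_L$. Hence $K_u=\exp(\xi\wedge V_1)$ for a subspace $V_1\subseteq V_0$. As $K_r$ preserves $V_0$ and normalises $K_u$, it preserves $V_1$. Therefore the non-degenerate subspace $L\oplus V_1\oplus L'$ is $K$-invariant, and so $V_1=V_0$.

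Now let $K$ be irreducible. A compact group would preserve a timelike line, and $K$ is closed with finitely many components. So the identity component $K_0$ is unbounded. Let $V'\ne0$ be a minimal $K_0$-invariant subspace. Its translates $kV'$, $k\in K$, are minimal as well and span $V$. If $V'$ were definite, $K_0$ would be bounded. If $V'$ were degenerate, it would be a null line. Then $K_0$ would scale a basis of $m\ge3$ pairwise non-orthogonal null vectors by factors with pairwise products $1$, and again be bounded. Thus $V'$ is non-degenerate and indefinite, and $V'^\perp$ is definite. It follows that $K_0$ is bounded on $V'^\perp$ and unbounded on each $kV'$. The equivariant projection $kV'\to V'^\perp$ is therefore not injective, and hence zero. So $V'$ is $K$-invariant, $V'=V$, and (B) applies.
\end{proof}

\subsection{Invariants in $\mathrm{End}(V)$ and in $V^*\otimes\so(V)$}

\begin{lemma}\label{endlem}
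The $\n$-invariant endomorphisms of $V$ are
\[
a\Id+\,\xi\wedge\tau+b\,\eta\otimes\xi,\qquad a,b\in\R,\ \tau\in V_0 .
\]
\end{lemma}

\begin{proof}
These endomorphisms commute with $\n$, and their values $a\zeta+\tau+b\xi$ at $\zeta$ exhaust $V$. An endomorphism that commutes with $\n$ is determined by its value at $\zeta$, because $\zeta$ generates $V$.
\end{proof}

The next statement is part of \cite[Theorem~3.4]{GL}. We give a short proof of the case that we need.

\begin{lemma}\label{Slem}
Let $n\ge2$ and let $S\in V^*\otimes\so(V)$ be $\n$-invariant. Then $S(\xi)=0$ and $S(V)\subseteq\p$.
\end{lemma}

\begin{proof}
Write $S(\zeta)\xi=\tau+b\xi$ with $\tau\in V_0$. For $y,z\in V_0$, equations \eqref{naction} and \eqref{invmap} give
\[
S(y)=[\xi\wedge y,S(\zeta)]\equiv y\wedge\tau-\la\tau,y\ra E\mod\n,
\]
and then
\[
\la y,z\ra S(\xi)=[S(y),\xi\wedge z]=\xi\wedge\big(\la y,z\ra\tau-\la\tau,z\ra y-\la\tau,y\ra z\big).
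\]
Take $y=\tau$ and, using $n\ge2$, a non-zero $z$ orthogonal to $\tau$. This shows $\tau=0$. Consequently $S(\zeta)\in\p$, $S(V_0)\subseteq\n$ and $S(\xi)=0$.
\end{proof}

\subsection{Algebraic curvature tensors and their derivatives}
Let $\cR$ be the space of algebraic curvature tensors of $V$. For $X,Y\in V$ we abbreviate throughout
\[
U=U(X,Y):=\eta(X)Y-\eta(Y)X\ \in\ \xi^\perp .
\]
A symmetric endomorphism $Q$ of $V_0\simeq\xi^\perp/L$ defines $W_Q\in\cR$ by
\[
W_Q(X,Y):=\xi\wedge QU .
\]
Under $\cR\subseteq S^2\so(V)$ this is $\sum Q_{ij}(\xi\wedge e_i)\otimes(\xi\wedge e_j)$. So the space $\cW$ of all $W_Q$ is $S^2\n$. It depends only on $L$ and is a $\p$-module, with
\begin{equation}\label{paction}
\n\cdot W_Q=0,\qquad E\cdot W_Q=2W_Q,\qquad A\cdot W_Q=W_{[A,Q]}\quad\text{for }A\in\so(V_0).
\end{equation}
For $W=W_Q$ we have the contractions
\begin{equation}\label{contr}
\Ric(W)=-(\tr Q)\,\eta\otimes\eta,\qquad W_{aebf}W_c{}^e{}_d{}^f=(\tr Q^2)\,\eta_a\eta_b\eta_c\eta_d .
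\end{equation}

\begin{lemma}\label{curvlem}
The $\n$-invariant elements of $\cR$ are the tensors $R=\kappa R_1+W_Q$ with $\kappa\in\R$. They satisfy $R(X,Y)\xi=-\kappa U$ and $\scal=m(m-1)\kappa$.
\end{lemma}

\begin{proof}
We use the usual highest weight argument. In an irreducible tensor module, the $\n$-invariant elements form an $E$-stable subspace, which is spanned by eigenvectors. By the Poincar\'e--Birkhoff--Witt theorem, such an eigenvector generates the module under $\g_0\oplus\overline\n$. So its eigenvalue is the largest one.

Now $\cR$ is the sum of $\R R_1$, the module of trace-free Ricci tensors and, if $n\ge2$, the module of Weyl tensors. The last two are irreducible over $\R$; in Lorentzian signature this includes the case $m=4$. The largest eigenvalue of $E$ on $S^2\so(V)$ is $2$, with eigenspace $\cW$. By \eqref{contr} it occurs in each of these modules. Hence their $\n$-invariant elements together span $\cW$. The last two formulae are immediate.
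\end{proof}

The following proposition is the step that singles out the Schr\"odinger geometry. For $0\ne\tau\in V_0$ let $\pi_\tau$ be the orthogonal projection of $V_0$ onto $\R\tau$.

\begin{proposition}\label{bianchiprop}
Let $\tau\in V_0$ and $W=W_Q$. Let $D:V\to\cR$, $X\mapsto D_X$, be an $\n$-invariant linear map that satisfies the second Bianchi identity and
\[
D_\zeta\equiv(\zeta\wedge\tau)\cdot W\mod\cW .
\]
Then for $y\in V_0$ we have
\begin{equation}\label{Qy}
D_y=W_{Q_y},\qquad Q_y:=[y\wedge\tau,Q]-2\la\tau,y\ra Q .
\end{equation}
If $\tau\ne0$, then $Q=\lambda(\Id+3\pi_\tau)$ for some $\lambda\in\R$.
\end{proposition}

\begin{proof}
Since $\n$ annihilates $\cW$, equation \eqref{invmap} gives
\[
D_y=(\xi\wedge y)\cdot D_\zeta=[\xi\wedge y,\zeta\wedge\tau]\cdot W=\big(y\wedge\tau-\la\tau,y\ra E\big)\cdot W,
\]
which is \eqref{Qy} by \eqref{paction}. Let $y,z\in V_0$. The elements of $\cW$ vanish on the pair $(y,z)$, and $(\zeta\wedge\tau)y=-\la\tau,y\ra\zeta$. Therefore
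\[
D_\zeta(y,z)=\la\tau,y\ra W(\zeta,z)+\la\tau,z\ra W(y,\zeta)=\xi\wedge\big(\la\tau,y\ra Qz-\la\tau,z\ra Qy\big).
\]
The identity $D_\zeta(y,z)+D_y(z,\zeta)+D_z(\zeta,y)=0$ thus reads
\[
\la\tau,y\ra Qz-\la\tau,z\ra Qy=Q_yz-Q_zy .
\]
By \eqref{Qy},
\[
Q_yz=\la y,Qz\ra\tau-\la Q\tau,z\ra y-\la y,z\ra Q\tau+\la\tau,z\ra Qy-2\la\tau,y\ra Qz,
\]
and substituting this we obtain
\begin{equation}\label{four}
4\big(\la\tau,y\ra Qz-\la\tau,z\ra Qy\big)=\la Q\tau,y\ra z-\la Q\tau,z\ra y .
\end{equation}
For $y=\tau\neq0$ and $z\perp\tau$ this becomes
\[
4|\tau|^2Qz=\la Q\tau,\tau\ra z-\la Q\tau,z\ra\tau .
\]
Pairing with $\tau$ yields $5|\tau|^2\la Q\tau,z\ra=0$. Hence $Q\tau=4\lambda\tau$ for some $\lambda$, and then $Qz=\lambda z$ for all $z\perp\tau$.
\end{proof}

\section{Lorentzian manifolds with invariance under null rotations}\label{geosec}

Given a null line bundle, or a nowhere vanishing null vector field $\xi$, we apply the notation of Section~\ref{algsec} in each tangent space, using local Witt frames. A tensor field is $\n$-invariant if it is so at each point.

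\subsection{Parallel null lines and the proof of Theorem~\ref{conjtheo}}

\begin{proposition}\label{pwprop}
Let $\cL\subset TM$ be a parallel null line bundle for which $R$ and $\nabla R$ are $\n$-invariant. Then $\cL$ is flat and \eqref{pw} holds on $\cL^\perp$. In particular, the universal cover of $(M,g)$ is a plane wave.
\end{proposition}

\begin{proof}
By Lemma~\ref{curvlem}, $R=\kappa R_1+W_Q$. For $y\in V_0$ the vector $R(\zeta,y)\xi=-\kappa y$ must lie in $\cL$, so $\kappa=0$. Hence $\cL$ is flat and $R(X,Y)=0$ for $X,Y\in\cL^\perp$. Moreover, $R$ is a section of the bundle with fibres $\cW$, which is parallel because $\cL$ is. Thus $\nabla_XR\in\cW$ for all $X$, and \eqref{invmap} gives $\nabla_{AX}R=A\cdot\nabla_XR=0$ for $A\in\n$. The vectors $AX$ span $\cL^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conjtheo}]
As $H$ is indecomposable and not irreducible, it preserves a null line $L=\R\xi\subset T_oM$. Let $S$ be as in \eqref{Sdef}. The common stabiliser in $\Or(T_oM)$ of $L$, $S$, $R|_o$ and $\nabla R|_o$ is algebraic and contains the image of $H$. By Proposition~\ref{groupprop} it contains $N_L$. Lemma~\ref{Slem} gives $S(X)L\subseteq L$ for all $X$, and $S(\xi)=0$. By Lemma~\ref{redlem}, $L$ extends to a $G$-invariant parallel line bundle $\cL$, and by homogeneity Proposition~\ref{pwprop} applies to it.

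It remains to find a parallel section of $\cL$ on $M$. The Killing vector field $\xi^*$ has the value $\xi$ and the covariant derivative $S(\xi)=0$ at $o$. On the universal cover, the parallel section of $\cL$ with value $\xi$ at a point over $o$ is a Killing vector field with the same $1$-jet as the lift of $\xi^*$. So the two coincide, and $\xi^*$ is a parallel section of $\cL$.
\end{proof}

\begin{remark}
The same argument recovers Theorem~\ref{GLtheo}. The holonomy of the Ambrose--Singer connection $\tnab$ preserves a null line and the tensors $\nabla-\tnab$, $R$ and $\nabla R$. By Proposition~\ref{groupprop} and Lemma~\ref{Slem}, the $\tnab$-parallel null line bundle is $\nabla$-parallel, and Proposition~\ref{pwprop} applies.
\end{remark}

\subsection{Admissible null vector fields and Kerr--Schild deformations}
We call a nowhere vanishing null vector field $\xi$ {\em admissible} if $R$ and $\nabla\xi$ are $\n$-invariant. By Lemmas~\ref{endlem} and~\ref{curvlem}, and since $g(\nabla_X\xi,\xi)=0$, this means that
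\begin{equation}\label{adm}
R=\kappa R_1+W_Q,\qquad\nabla\xi=\Phi+b\,\eta\otimes\xi,\qquad\Phi=\xi\wedge\tau .
\end{equation}
Here $\kappa$ and $b$ are functions, and $\tau$ is a section of $\xi^\perp$ that is determined modulo $\xi$. The field $\xi$ is Killing if and only if $b=0$. With $\theta:=b\eta-\tau^\flat$ we have
\begin{equation}\label{adm2}
\nabla_X\xi=\eta(X)\tau+\theta(X)\xi,\qquad\dd\eta=2\,\eta\wedge\tau^\flat=2\,\theta\wedge\eta .
\end{equation}

\begin{lemma}\label{taulem}
Let $\xi$ be admissible. Then for all $y\in\xi^\perp$,
\begin{equation}\label{nabtau}
\nabla_y\tau\equiv\kappa y+g(\tau,y)\tau\mod\xi,\qquad\nabla_y\Phi=\kappa\,\xi\wedge y .
\end{equation}
Moreover, $\nabla\Phi$ is $\n$-invariant if and only if $|\tau|^2=-\kappa$.
\end{lemma}

\begin{proof}
The covariant exterior derivative of the first equation in \eqref{adm2} is
\begin{align*}
R(\cdot,\cdot)\xi&=\dd\eta\otimes\tau-\eta\wedge\nabla\tau+\dd\theta\otimes\xi-(\theta\wedge\eta)\otimes\tau\\
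&=(\eta\wedge\tau^\flat)\otimes\tau-\eta\wedge\nabla\tau+\dd\theta\otimes\xi .
\end{align*}
On the pair $(\zeta,y)$ the left-hand side is $-\kappa y$, which gives the first formula. The second follows from it and from
\[
\nabla_X\Phi=\xi\wedge\big(\theta(X)\tau+\nabla_X\tau\big).
\]
With $\sigma:=\theta(\zeta)\tau+\nabla_\zeta\tau-\kappa\zeta$ we therefore have, for all $X$,
\[
\nabla_X\Phi=\kappa\,\xi\wedge X+\eta(X)\,\xi\wedge\sigma .
\]
The first term is $\n$-invariant. By Lemma~\ref{endlem}, the second is $\n$-invariant exactly when $\eta(\sigma)=0$. Finally, $\eta(\sigma)=-g(\nabla_\zeta\xi,\tau)-\kappa=-|\tau|^2-\kappa$.
\end{proof}

Metrics of the form $g+c\,\eta\otimes\eta$ with null $\eta$ are known as generalised Kerr--Schild metrics, see \cite[Chapter~32]{SKMHH}. For admissible fields their curvature is particularly simple.

\begin{proposition}\label{KSprop}
Let $\xi$ be admissible for $g$ and let $c\in\R$. Then $\xi$ is admissible for the Lorentzian metric $g^c:=g+c\,\eta\otimes\eta$, with the same $\eta$, $\kappa$, $\tau$ and $b$, and with
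\begin{equation}\label{Qc}
Q^c=Q+c\,\big(3\,\tau^\flat\otimes\tau-\kappa\Id\big).
\end{equation}
\end{proposition}

\begin{proof}
A Witt frame for $g^c$ is $(\xi,e_i,\zeta-\frac c2\xi)$. For $y\in\xi^\perp$ we have $g^c(y,\cdot)=g(y,\cdot)$, so $\eta$, $\xi\wedge y$ and $W_Q$ have the same meaning for both metrics. Define
\[
C(X)Y:=c\,\big(\eta(X)\Phi Y+\eta(Y)\nabla_X\xi\big)\ \in\ \xi^\perp .
\]
By \eqref{adm} this is symmetric in $X$ and $Y$. As $\Phi$ is skew,
\[
g^c(C(X)Y,Z)+g^c(Y,C(X)Z)=(\nabla_Xg^c)(Y,Z).
\]
So $\nabla+C$ is the Levi-Civita connection of $g^c$. Since $C(X)\xi=0$, the covariant derivative of $\xi$ does not change.

We compute the curvature $R^c$ from \eqref{curvchange}. The commutator term vanishes, because
\[
C(X)C(Y)Z=-2c^2|\tau|^2\eta(X)\eta(Y)\eta(Z)\xi .
\]
The other terms show that $R^c(X,Y)Z-R(X,Y)Z$ is equal to
\[
c\,\big(\dd\eta(X,Y)\Phi-\nabla_U\Phi+\nabla_X\xi\wedge\nabla_Y\xi\big)Z+c\,\eta(Z)R(X,Y)\xi .
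\]
From \eqref{adm2} and \eqref{nabtau} we get
\[
\dd\eta(X,Y)=2g(\tau,U),\quad\nabla_U\Phi=\kappa\,\xi\wedge U,\quad\nabla_X\xi\wedge\nabla_Y\xi=g(\tau,U)\Phi .
\]
Together with $R(X,Y)\xi=-\kappa U$ this yields
\[
R^c(X,Y)Z=\kappa\big(R_1(X,Y)Z-c\,\eta(Z)U\big)+W_{Q^c}(X,Y)Z .
\]
The expression in brackets is the tensor $R_1$ of the metric $g^c$.
\end{proof}

\subsection{Admissible null vector fields on anti-de~Sitter space}

\begin{proposition}\label{adsprop}
A null vector field on an open subset of $\AdS^m$ is admissible with $|\tau|=1$ if and only if it is locally of the form \eqref{xidef}, with $p$ and $u$ as in \eqref{nullcurve} and \eqref{udef}. If in addition $\dd b$ vanishes on $\xi^\perp$, then $b=0$ and $(p\wedge p')(u)$ is locally constant.
\end{proposition}

\begin{proof}
We regard vector fields as functions with values in $\R^{2,m-1}$. By the Gauss formula, $\dd\xi=\nabla\xi+\eta\otimes x$. So the first equation in \eqref{adm2} is equivalent to
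\begin{equation}\label{ambient}
\dd\xi=\eta\otimes(\tau+x)+\theta\otimes\xi .
\end{equation}

Let $\xi$ be admissible with $|\tau|=1$. By \eqref{adm2} and the Frobenius theorem, locally $\eta=w^2\dd u$, where $w>0$ and $u$ is a submersion with connected level sets. Comparing $\dd\eta=2\,\dd\log w\wedge\eta$ with \eqref{adm2} gives $\dd\log w=\theta+f\eta$ for a function $f$. Then \eqref{ambient} becomes
\[
\dd(w^{-1}\xi)=w\,\dd u\otimes(\tau+x-f\xi).
\]
Hence $w^{-1}\xi=p(u)$ for a curve $p$ with $p'(u)=w(\tau+x-f\xi)$. As $\xi$ is null and tangent, $\la p,p\ra=\la p(u),x\ra=0$. Furthermore $\la p',p'\ra=w^2(|\tau|^2-1)=0$ and $\la p'(u),x\ra=-w$. These are \eqref{nullcurve} and \eqref{udef}.

Conversely, let $\xi=w\,p(u)$ be as in \eqref{xidef}. Then $\tau:=w^{-1}p'(u)-x$ is a unit tangent vector field orthogonal to $\xi$, and
\[
\dd w=-w\,\tau^\flat-\la p''(u),x\ra\,\dd u .
\]
Using $\eta=w^2\dd u$, we see that $\dd\xi=\dd w\otimes p(u)+w\,\dd u\otimes p'(u)$ has the form \eqref{ambient} with
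\[
b=-w^{-3}\la p''(u),x\ra .
\]
So $\xi$ is admissible.

For the last claim, note that $\dd u(\tau)=0$ and $\dd w(\tau)=-w$. Also $\la p'',\tau\ra=-\la p'',x\ra$, since $\la p'',p'\ra=0$. Therefore
\[
\dd b(\tau)=-3w^{-3}\la p'',x\ra+w^{-3}\la p'',x\ra=2b .
\]
If $\dd b$ vanishes on $\xi^\perp$, it follows that $b=0$. Then $p''(u_0)$ is orthogonal to the level set $\{u=u_0\}$ for each value $u_0$ of $u$. This level set is open in $\AdS^m\cap p(u_0)^\perp$, so it spans $p(u_0)^\perp$. Thus $p''(u_0)\in\R\,p(u_0)$, that is, $(p\wedge p')'(u_0)=0$.
\end{proof}

\begin{corollary}\label{wavecor}
A Schr\"odinger wave has curvature $R=-R_1+W_Q$ with $Q=\pm(\Id+3\pi_\tau)$. Both $R$ and $\nabla R$ are $\n$-invariant.
\end{corollary}

\begin{proof}
By Propositions~\ref{adsprop} and~\ref{KSprop}, $\xi$ is admissible for the metric \eqref{wave}, with $\kappa=-1$, $|\tau|=1$ and $Q$ as stated. So
\[
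R(X,Y)=-R_1(X,Y)\pm\big(\xi\wedge U+3g(\Phi X,Y)\Phi\big)
\]
is built from $g$, $\xi$ and $\Phi$ with constant coefficients. The tensors $\xi$, $\Phi$ and $\nabla\xi$ are $\n$-invariant, and so is $\nabla\Phi$ by Lemma~\ref{taulem}.
\end{proof}

In particular, $\Sigma^m_\pm$ has negative scalar curvature and is not a plane wave. By Lemma~\ref{schlem} and Theorem~\ref{conjtheo}, it is a non-reductive homogeneous space of $G_F$ when $m\ge4$.

\subsection{The proofs of Theorems~\ref{homtheo}, \ref{2theo} and~\ref{1theo}}
On any Lorentzian manifold we define
\[
\kappa:=\frac{\scal}{m(m-1)},\qquad W:=R-\kappa R_1,\qquad\cB_{abcd}:=W_{aebf}W_c{}^e{}_d{}^f ,
\]
so that $\Omega=\{W\ne0\}$. The group $K^k_x$ fixes $\nabla^jW|_x$ and $\nabla^j\cB|_x$ for $j\le k$.

\begin{lemma}\label{xilem}
Assume that $K^1_x$ is indecomposable for all $x\in M$.
\begin{enumerate}
\item Near each point of $\Omega$ there is an admissible null vector field $\xi$, unique up to sign, with $\tr Q^2=1$. It satisfies $\cB=\eta^{4}$, and $\nabla R$ is $\n$-invariant.
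\item If all $K^2_x$ are indecomposable, then $\nabla\Phi$ and $\dd b$ are $\n$-invariant.
\item The function $\kappa$ is constant on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and let $K^k_x$ be indecomposable, with $k=1$ or $2$. By Proposition~\ref{groupprop} it contains $N_L$ for a null line $L=\R\xi$, and by Lemma~\ref{curvlem} we have $W|_x=W_Q$ with $Q\ne0$. Replacing $\xi$ by $s\xi$ replaces $Q$ by $s^{-2}Q$, so we can arrange $\tr Q^2=1$. Then $\cB|_x=\eta^4$ by \eqref{contr}. This shows that $R|_x$ determines $L$, and $\xi$ up to sign. For a local timelike vector field $T$, the formula
\[
\eta=\cB(T,T,T,T)^{-3/4}\,\cB(T,T,T,\cdot)
\]
gives a smooth choice of $\xi$. In terms of symmetric products,
\begin{equation}\label{nabB}
\begin{split}
\nabla_X\cB&=4\,\eta^3\,\nabla_X\eta,\\
\nabla^2_{X,Y}\cB&=4\,\eta^3\,\nabla^2_{X,Y}\eta+12\,\eta^2\,(\nabla_X\eta)(\nabla_Y\eta).
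\end{split}
\end{equation}
Multiplication by $\eta^3$ is injective and commutes with $\n$. Hence $\nabla\xi$ is $\n$-invariant, which proves (1). For $k=2$ the same holds for $\nabla^2\xi$. Taking skew and symmetric parts in \eqref{adm}, we find that $\nabla\Phi$ and $\nabla(b\,\eta\otimes\xi)$ are $\n$-invariant. By the Leibniz rule, so is $\dd b$. This proves (2).

For (3), we have on $\Omega$ that $\Ric=(m-1)\kappa g-\rho\,\eta\otimes\eta$, where $\rho=\tr Q$. The tensor $\nabla(\rho\,\eta\otimes\eta)$ is a contraction of $-\nabla W$, so it is $\n$-invariant. Hence $\dd\rho$ is $\n$-invariant and $\dd\rho(\xi)=0$. By \eqref{adm} also $\nabla_\xi\xi=0$ and $\operatorname{div}\xi=0$. Thus $\rho\,\eta\otimes\eta$ is divergence-free, and the contracted Bianchi identity reads
\[
(m-1)\,\dd\kappa=\tfrac12m(m-1)\,\dd\kappa .
\]
So $\dd\kappa=0$ on $\Omega$. By Schur's lemma this also holds on $M\setminus\overline\Omega$, and by continuity on $M$.
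\end{proof}

\begin{proposition}\label{keyprop}
Assume that $m\ge4$ and all $K^1_x$ are indecomposable, or that $m\ge3$ and all $K^2_x$ are indecomposable. Then the vector field of Lemma~\ref{xilem} satisfies
\[
|\tau|^2=-\kappa\quad\text{on }\Omega .
\]
If $\kappa<0$, then $Q=\lambda(\Id+3\pi_\tau)$ with $\lambda=\pm(n+15)^{-1/2}$.
\end{proposition}

\begin{proof}
Extend $\xi$ to a local Witt frame and choose $\tau\in V_0$. Let $\Gamma\in\so(TM)$ be the endomorphism that sends each frame field to its covariant derivative along $\zeta$. Then $\nabla_\zeta W\equiv\Gamma\cdot W$ modulo $\cW$. Since $\Gamma\xi=\tau+b\xi$ and $(\zeta\wedge\tau)\xi=\tau$, the difference $\Gamma-\zeta\wedge\tau$ lies in $\p$, which preserves $\cW$. As $\kappa$ is constant, $\nabla W=\nabla R$ satisfies the second Bianchi identity. So Proposition~\ref{bianchiprop} applies to $D=\nabla W$. Where $\tau\ne0$ it gives $Q=\lambda(\Id+3\pi_\tau)$, and $1=\tr Q^2=(n+15)\lambda^2$. In particular, $\lambda$ is locally constant there.

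It remains to prove $|\tau|^2=-\kappa$. Under the second assumption this follows from Lemmas~\ref{xilem}(2) and~\ref{taulem}. So let $n\ge2$. On the open set where $\tau\ne0$ we have
\[
W(X,Y)=\lambda\big(\xi\wedge U+3|\tau|^{-2}g(\Phi X,Y)\Phi\big).
\]
At a point of this set choose $0\neq y\in V_0$ orthogonal to $\tau$. By \eqref{adm2} and \eqref{nabtau},
\[
\nabla_y\xi=0,\qquad y(|\tau|^2)=0,\qquad\nabla_y\Phi=\kappa\,\xi\wedge y .
\]
Therefore
\[
(\nabla_yW)(X,Y)=3\lambda\kappa|\tau|^{-2}\,\xi\wedge\big(g(y,U)\tau+g(\tau,U)y\big),
\]
so that $Q_y\tau=3\lambda\kappa\,y$. On the other hand, \eqref{Qy} and $(y\wedge\tau)\tau=-|\tau|^2y$ give
\[
Q_y\tau=-4\lambda|\tau|^2y+\lambda|\tau|^2y=-3\lambda|\tau|^2y .
\]
Hence $|\tau|^2=-\kappa$ wherever $\tau\ne0$. On the interior of the set where $\tau=0$ we have $\Phi=0$, and \eqref{nabtau} gives $\kappa=0$. The union of these two open sets is dense in $\Omega$, and the claim follows by continuity.
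\end{proof}

\begin{proof}[Proof of Theorem~\ref{1theo}]
Let all $K^1_x$ be indecomposable. By Lemma~\ref{xilem}, $\kappa$ is constant. Assume that $\Omega$ is not empty. Then $\kappa=-|\tau|^2\le0$ by Proposition~\ref{keyprop}.

If $\kappa=0$, then $\nabla\xi=b\,\eta\otimes\xi$. So $\R\xi$ is parallel, and $\Omega$ is locally a plane wave by Proposition~\ref{pwprop}.

If $\kappa<0$, we rescale $g$ so that $\kappa=-1$, and hence $|\tau|=1$. Multiplying $\xi$ by a constant does not change $\tau$, and in this way we achieve $Q=\varepsilon(\Id+3\pi_\tau)$ with $\varepsilon=\pm1$. By Proposition~\ref{KSprop}, the metric $g-\varepsilon\,\eta\otimes\eta$ has constant curvature $-1$, and $\xi$ is admissible for it with $|\tau|=1$. We identify this metric locally with $\bar g$. Then $\xi$ is of the form \eqref{xidef} by Proposition~\ref{adsprop}, and $g=\bar g+\varepsilon\,\eta\otimes\eta$ is a Schr\"odinger wave.

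For the converse, the set of all $x$ such that $K^k_x$ contains some $N_L$ is closed, because the null lines form a bundle with compact fibres. It contains $M\setminus\overline\Omega$, where the sectional curvature is locally constant. For $k=1$ it also contains $\Omega$, by Section~\ref{modelsec} in case (2) and by Corollary~\ref{wavecor} in case (3). So it is all of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2theo}]
Let all $K^2_x$ be indecomposable. Now Proposition~\ref{keyprop} holds for all $m\ge3$, and we follow the previous proof. If $\Omega$ is empty we are in case (1), and if $\kappa=0$ in case (2). Otherwise, after rescaling, $\Omega$ is locally a Schr\"odinger wave. By Lemma~\ref{xilem}(2), $\dd b$ vanishes on $\xi^\perp$. The function $b$ is the same for $g$ and $\bar g$, so Proposition~\ref{adsprop} shows that $b=0$ and that $p\wedge p'$ is constant. Thus $\xi$ is Killing and $\Omega$ is locally isometric to $\Sigma^m_\varepsilon$.

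We claim that $\Omega=M$. Let $\gamma$ be a timelike geodesic that meets $\Omega$, and consider the continuous function $\cB(\dot\gamma,\dot\gamma,\dot\gamma,\dot\gamma)$. It vanishes while $\gamma$ is outside $\Omega$. While $\gamma$ is in $\Omega$ it is a fixed positive multiple of $g(\xi,\dot\gamma)^4$. This is non-zero, and it is locally constant because $\xi$ is Killing. So the function is constant and $\gamma$ stays in $\Omega$. Any two points of a connected Lorentzian manifold are joined by a broken timelike geodesic, with no condition on the time orientation of the pieces. Hence $\Omega=M$. The locally constant sign $\varepsilon$ is then constant, and we are in case (3).

Conversely, in each of the three cases the local isotropy group contains some $N_L$ at every point of $\Omega$, by Section~\ref{modelsec}. The closedness argument of the previous proof, with $k=2$, completes the proof.
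\end{proof}

\begin{proof}[Proof of Theorem~\ref{homtheo}]
If the local isotropy group is indecomposable, then so is $K^2_x$ for every $x$, and Theorem~\ref{2theo} applies. By local homogeneity, $R$ vanishes either everywhere or nowhere, which gives the stated alternatives. Conversely, the local isotropy group is $\Or(T_xM)$ for constant curvature, and in the other cases it contains some $N_L$ by Section~\ref{modelsec}.
\end{proof}

For an Ambrose--Singer connection, the tensors $R$ and $\nabla R$ are parallel. This property alone has the following consequence.

\begin{corollary}\label{conncor}
Let $m\ge4$ and let $\tnab$ be a metric connection on $(M,g)$ with indecomposable holonomy group, such that $\tnab R=0$ and $\tnab(\nabla R)=0$. Then $(M,g)$ has constant sectional curvature, is locally a plane wave, or is locally homothetic to $\Sigma^m_+$ or $\Sigma^m_-$.
\end{corollary}

\begin{proof}
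The holonomy group at $x$ lies in $K^1_x$, so Theorem~\ref{1theo} applies. Since $\tnab W=0$, the set $\Omega$ is empty or equal to $M$. In case (3) of that theorem, $\cB$ and $\nabla\cB$ are $\tnab$-parallel. Hence so are $\xi$ and, by \eqref{nabB}, $\nabla\xi$. Thus $b$ is locally constant, and the last statement of Proposition~\ref{adsprop} applies.
\end{proof}

\begin{remark}\label{sharp}
In Theorem~\ref{2theo} one cannot replace $K^2_x$ by $K^1_x$. Take $p(u)=p_0+e^uq_0$, where $p_0,q_0$ span a totally null plane. For the resulting Schr\"odinger waves all $K^1_x$ are indecomposable by Corollary~\ref{wavecor}. Since $p\wedge p'=e^up_0\wedge q_0$ is not constant, Proposition~\ref{adsprop} and Lemma~\ref{xilem}(2) show that not all $K^2_x$ are.

In Theorem~\ref{1theo} one cannot replace $K^1_x$ by $K^0_x$. The curvature of any pp-wave $2\,\dd t\,\dd v+h(t,x^1,\dots,x^n)\,\dd t^2+\delta_{ij}\dd x^i\dd x^j$ lies in $\cW$, but \eqref{pw} holds only if $h$ is at most quadratic in the $x^i$.
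\end{remark}

\subsection{The $3$-dimensional case}\label{dim3sec}
Theorems~\ref{homtheo} and~\ref{2theo} include the case $m=3$, but the other two do not extend to it. For Theorem~\ref{conjtheo} this was shown in \cite[Section~4.5]{GL}, by means of left-invariant metrics on $\widetilde{\mathbf{SL}}(2,\R)$ with negative scalar curvature. By Theorem~\ref{homtheo}, those among them that do not have constant curvature are locally homothetic to $\Sigma^3_\pm$. So these examples are the first members of a series that exists in every dimension. What is special about dimension $3$ is that they are reductive there, which is possible because Lemma~\ref{Slem} fails for $n=1$.

In the proof of Theorem~\ref{1theo}, the assumption $m\ge4$ was used only to find a vector $y\in V_0$ orthogonal to $\tau$ in Proposition~\ref{keyprop}. The last example shows that it is needed.

\begin{example}
On $\{(t,v,r)\in\R^3\mid r>0\}$ consider
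\[
g=\dd r^2+r^2\big(2\,\dd t\,\dd v+(v^2+h(r))\,\dd t^2\big),\qquad\xi=\partial_v,\qquad\eta=r^2\dd t .
\]
The skew and symmetric parts of $\nabla\eta$ are half of $\dd\eta$ and half of the Lie derivative of $g$ along $\xi$. So
\[
\nabla\eta=r\,\dd r\wedge\dd t+r^2v\,\dd t\otimes\dd t ,
\]
and $\nabla\xi$ has the form \eqref{adm} with $\tau=-r^{-1}\partial_r$ and $b=r^{-2}v$. The level sets of $r$ have Gauss curvature $r^{-2}$ and shape operator $A=r^{-1}\Id+\frac12h'\,\dd t\otimes\partial_v$, which is divergence-free on each level set. By the Gauss, Codazzi and Riccati equations, the Ricci endomorphism annihilates $\partial_r$ and equals $r^{-2}\Id-A'-(\tr A)A$ on the level sets. Hence
\[
\Ric=-r^{-2}\big(\tfrac12h''+r^{-1}h'\big)\,\eta\otimes\eta .
\]
For $h=r^4$ this is $\Ric=-10\,\eta\otimes\eta$. In dimension $3$ the Ricci tensor determines $R$, so $R$ and $\nabla R$ are $\n$-invariant and all $K^1_x$ are indecomposable. The scalar curvature vanishes and $\Omega=M$. However, the image $\R\xi$ of the Ricci endomorphism is not parallel, because $\tau\ne0$. So no open subset is a plane wave.
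\end{example}

\end{document}
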